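\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tO}{\widetilde O}
\newcommand{\T}{{\mathsf T}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
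\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\tr}{tr}
\title[Faster deterministic Ramanujan signings]{A faster deterministic
algorithm for Ramanujan signings of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a bipartite graph with $n$ vertices, $m$ edges and maximum
degree at most $\Delta\ge3$ can be signed deterministically, with
$\tO(mn^{28/15})$ bit operations, so that its signed adjacency matrix has
norm less than $2\sqrt{\Delta-1}$. The previous deterministic bound, due to
Xu~\cite{Xu26a}, was $\tO(n^{10})$. The new bound is $o(n^4)$ for all graphs
and is subcubic for graphs of bounded degree. With different weights, the
same algorithm comes within a factor $1+o(1)$ of the largest root of the
matching polynomial, using $\tO(mn^{6/5})$ bit operations.
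\end{abstract}
\maketitle

\section{Introduction}

\subsection{The signing problem}
Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices, $m$ edges
and no isolated vertices, so that $m\ge n/2$. Given a \emph{signing}
$\sigma:E\to\{-1,1\}$, let $\bA_\sigma$ be the matrix obtained from the
adjacency matrix by multiplying the two entries of each edge by its sign.
Bold letters stand for matrices and vectors, and $\norm{\cdot}$ is the
Euclidean or operator norm. The notation $\tO(\cdot)$ hides a fixed power of
$\log n$. All implied constants are absolute; in particular, they do not
depend on the degree.

The eigenvalues of $\bA_\sigma$ are the new eigenvalues of the $2$-lift of
$G$ defined by $\sigma$, which led Bilu and Linial~\cite{BL06} to ask for
signings of small norm. Let $\mu(G)$ be the largest root of the matching
polynomial of $G$. Marcus, Spielman, and Srivastava~\cite{MSS15} showed that
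a bipartite graph of maximum degree at most $\Delta\ge3$ has a signing with
\begin{equation}\label{eq:mss}
 \norm{\bA_\sigma}\le\mu(G)\le2\sqrt{\Delta-1},
\end{equation}
the second inequality being that of Heilmann and Lieb~\cite{HL72}. We call a
signing of norm at most $2\sqrt{\Delta-1}$ a \emph{Ramanujan signing}.

Efficient ways of finding such signings are recent. Jadbabaie, Saberi, and
Sra~\cite{JSS26} gave a randomized algorithm, and
Xu~\cite[Theorem~1.2]{Xu26a} gave a deterministic one. Xu's algorithm uses
$\tO(n^{10})$ bit operations, or $O(n^6)$ operations on rational numbers of
unrestricted length. By comparison, Gaussian elimination checks a proposed
signing with $O(n^3)$ arithmetic operations.

\begin{question}\label{que:time}
How quickly can a deterministic algorithm find a Ramanujan signing of a given
bipartite graph? For bounded degree, is less than cubic time enough?
\end{question}

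\subsection{Main results}
Our main theorem answers the second part of Question~\ref{que:time}.

\begin{theorem}\label{thm:main}
There are an absolute constant $c>0$ and a deterministic algorithm with the
following property. Given a bipartite graph $G$ of maximum degree at most an
integer $\Delta\ge3$, the algorithm finds a signing $\sigma$ with
\[
 \norm{\bA_\sigma}\le\bigl(1-cn^{-2/3}\bigr)\,2\sqrt{\Delta-1}
\]
using $\tO(mn^{28/15})$ bit operations.
\end{theorem}

The running time is $O(n^{2.87})$ for bounded degree and $O(n^{3.87})$ for all
graphs. Fast matrix multiplication is not used, and all numbers have
polylogarithmic length.

Like its predecessors, the algorithm proceeds by inserting and deleting
vertices. We reduce both the number of these updates and their cost. The
number falls from $O(n^3)$ to $O(n^{5/3})$. In~\cite{Xu26a} the threshold for
a deletion depends on the depth of the recursion. Here it depends on the whole
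path of deleted vertices, which lets us use the fact that non-backtracking
walks in a finite graph must collide. The cost of an update falls from
$\tO(n^7)$ to $\tO(mn^{1/5})$. An additional deletion rule keeps the trace of
the resolvent nearly linear in $n$. As a result, removing about $n^{3/5}$
vertices makes the linear systems well enough conditioned for a sparse
iterative method.

A different choice of thresholds gives the first inequality
in~\eqref{eq:mss} asymptotically, for every input graph.

\begin{theorem}\label{thm:matching}
There is a deterministic algorithm which, given a bipartite graph $G$, finds a
signing $\sigma$ with
\[
 \norm{\bA_\sigma}\le
 \Bigl(1+O\Bigl(\frac{\log\log n}{\log n}\Bigr)\Bigr)\mu(G)
\]
using $\tO(mn^{6/5})$ bit operations.
\end{theorem}

Each algorithm also computes an upper bound on the norm of its output. Keeping
the signing with the smaller bound gives both estimates in the time of
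Theorem~\ref{thm:main}. We do not reach nearly linear time, which would settle
Question~\ref{que:time} completely; see Section~\ref{sec:conc}.

\subsection{Related work}
The recursive repair of partial signings, guided by determinants, was
introduced in~\cite[Theorem~6.1]{JSS26}. That algorithm makes fewer than
$100n^3$ insertion attempts in expectation. Xu~\cite{Xu26a} replaced its random
choices by deletion thresholds and a greedy sign rule, and bounded the number
of updates by $130n^3$ with a potential function. We use the same framework and
the same kind of potential.

For nonbipartite graphs a Ramanujan signing need not exist~\cite{Xu26b}.
Beiruty~\cite{Bei26} reaches the weaker bound $\sqrt{5(\Delta-1)}$ on all
graphs with $O(n^4)$ rational operations. Cohen~\cite{Coh16} constructs
bipartite Ramanujan multigraphs in polynomial time, but his algorithm chooses
the edges and does not sign a given graph. Anari, Oveis Gharan, Saberi, and
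Srivastava~\cite{AOSS18} round interlacing families approximately in
subexponential time.

Our collision estimate is a birthday argument. The birthday problem for
non-backtracking random walks is studied in~\cite{BGJ26,Doz26}, although we use
no result from those papers. To evaluate the thresholds we combine Aomoto's
equations for the Green function of a tree~\cite{Aom88} with Nesterov's
accelerated gradient method~\cite{Nes05}. Maintaining an inverse under low-rank
changes is a standard technique~\cite{San04,BNS19}, as is truncating the path
tree to approximate ratios of matching polynomials~\cite{BGKNT07}.

\subsection{Organization}
Section~\ref{sec:lemmas} fixes notation and states the auxiliary results.
Section~\ref{sec:algorithm} gives the algorithm and deduces both theorems. The
auxiliary results are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conc} describes the limits of the method.

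\section{Notation and lemmas}\label{sec:lemmas}
From now on $G$ is bipartite. Adding disjoint edges if necessary, we assume
that $n$ exceeds a suitable absolute constant; this affects only the constants
in the theorems. We may also assume $\Delta\le n$. Put $\rho=2\sqrt{\Delta-1}$,
and let $N_G(v)$ be the set of neighbors of $v$.

\subsection{Active states}
The algorithm works at a fixed \emph{level} $x\in[1,n]$, a rational number of
polylogarithmic length.

\begin{definition}
A \emph{state} consists of a set $K\subseteq V$ of \emph{active} vertices and a
signing of $G[K]$. Let $\bA_K$ be its signed adjacency matrix, and put
\[
 \bQ_K=\bI_K-\bA_K/x,\qquad D_K=\det\bQ_K,
\]
with $D_\varnothing=1$. The state is \emph{admissible} if $\bQ_K\succ0$. In
that case $\bR$ denotes $\bQ_K^{-1}$, extended by zeros to a $V\times V$
matrix, and $\lambda_u=\bR_{uu}$.
\end{definition}

The spectrum of $\bA_K$ is symmetric about zero, so a state is admissible
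exactly when $\norm{\bA_K}<x$. In particular, admissible states satisfy
$\norm{\bQ_K}\le2$.

\subsection{Deletions, insertions, and candidate signs}
An \emph{update} is a deletion or an insertion. A deletion removes a vertex
from $K$ and discards the signs of its edges. An insertion of $v\notin K$ is
specified by a vector $\bs$ with entries $\pm1$ on $N_G(v)$ and zeros
elsewhere. It gives the sign $s_u$ to the edge $\{u,v\}$ for each active
neighbor $u$. Write
\[
 q(\bs)=x^{-2}\,\bs^\T\bR\bs.
\]
The determinant identities in the next lemma are those used
in~\cite{JSS26,Xu26a}.

\begin{lemma}\label{lem:updates}
An admissible state satisfies $0<D_K\le1$, and $\lambda_u\ge1$ for $u\in K$.
Let primes refer to the state after an update.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Deleting $u$ gives an admissible state with $D'=\lambda_uD_K$ and
$\bR'=\bR-\bz\bz^\T/\lambda_u$, where $\bz=\bR\be_u$.
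\item If $q(\bs)<1$, inserting $v$ with signs $\bs$ gives an admissible state
with $D'=(1-q(\bs))D_K$ and $\bR'=\bR+\bz\bz^\T/(1-q(\bs))$, where
$\bz=\be_v+\bR\bs/x$.
\end{enumerate}
\end{lemma}

We take the signs from a short list fixed in advance. Number the neighbors of
$v$ as $u_0,\ldots,u_{d-1}$, and let $k=\lceil\log_2d\rceil$. The family
$\mathcal S_v$ consists of the vectors $\bs^{(j)}$, $0\le j<2^k$, with
$s^{(j)}_{u_i}=(-1)^{\langle i,j\rangle}$, where $\langle i,j\rangle$ is the
inner product of the binary expansions.

\begin{lemma}\label{lem:signs}
In an admissible state,
$\min_{\bs\in\mathcal S_v}q(\bs)\le x^{-2}\sum_{u\in N_G(v)\cap K}\lambda_u$
for every $v$. Given a vector $\bz$, all the numbers $\bs^\T\bz$ with
$\bs\in\bigcup_v\mathcal S_v$ can be computed with $O(m\log n)$ additions and
subtractions.
\end{lemma}

\subsection{Path weights}
A \emph{path} is a nonempty sequence of distinct vertices in which consecutive
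vertices are adjacent. If a path $p$ ends at $v$ and $u\in N_G(v)$ is not on
$p$, then $pu$ is the path extended by $u$. A sum over $pu$ runs over all such
extensions of $p$.

\begin{definition}
A \emph{weight system} of level $x$, slack $\delta\in(0,1)$ and height $\Gamma$
assigns a number $W(p)\in[1,\Gamma]$ to each path $p$ in such a way that
\begin{equation}\label{eq:weights}
 \frac1{W(p)}+\frac1{x^2}\sum_{pu}W(pu)\le1-\delta
 \qquad\text{for every path }p.
\end{equation}
A \emph{query} specifies $p$ and asks for all the values $W(pu)$ to within
$n^{-10}$.
\end{definition}

The algorithm will make $O(\delta^{-1}n\log\Gamma)$ updates. The next two
lemmas supply the weights for Theorems~\ref{thm:main} and~\ref{thm:matching},
respectively.

\begin{lemma}[Weights below the Ramanujan bound]\label{lem:ramanujan}
Let $\nu=\lceil n^{1/3}\rceil$ and $\delta_0=10^{-6}\nu^{-2}$. For every level
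$x\ge(1-\delta_0/5)\rho$ there is a weight system of slack $\delta_0/2$ and
height $8$ for which a query takes $\tO(mn^{1/6})$ bit operations.
\end{lemma}

\begin{lemma}[Weights near the matching root]\label{lem:matching}
With $\tO(m+n^{3/2})$ bit operations one can construct a weight system of level
$x\le(1+O(\log\log n/\log n))\mu(G)$, slack at least $1/\log n$ and height at
most $\log n$, for which a query takes $\tO(n)$ bit operations.
\end{lemma}

\subsection{The cost of an update}
Put $\tau=9n\log^2n$.

\begin{proposition}\label{prop:maintain}
Consider a sequence of at most $n^3$ updates, presented one at a time and
starting from the empty state. Suppose that every state in the sequence is
admissible and satisfies $\tr\bR\le\tau$. Then all the numbers $\lambda_u$ with
$u\in K$ and $q(\bs)$ with $\bs\in\bigcup_v\mathcal S_v$ can be maintained
deterministically to within $n^{-10}$, at an amortized cost of $\tO(mn^{1/5})$
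bit operations per update.
\end{proposition}

\section{The algorithm and its analysis}\label{sec:algorithm}

\subsection{The signing algorithm}
Algorithm~\ref{alg:signing} keeps the inactive vertices in a stack of disjoint
paths. It normally works at the end of the top path, where it either deletes an
active neighbor and lengthens the path, or inserts the last vertex and shortens
it. Before doing so, it deletes any active vertex whose value $\lambda_u$ is
large, wherever that vertex lies in the graph. This rule provides the trace
bound required by Proposition~\ref{prop:maintain}. Hats denote the
approximations given by that proposition and by weight queries. Ties are broken
in a fixed order.

\begin{algorithm}[ht]
\caption{Signing with path weights}\label{alg:signing}
\begin{algorithmic}[1]
\Require A bipartite graph $G$ and a weight system $W$ of level $x$, slack
$\delta$ and height $\Gamma$.
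\Ensure A signing $\sigma$ with $\norm{\bA_\sigma}<x$.
\State Set $K\gets\varnothing$ and push the $n$ one-vertex paths onto the stack.
\While{the stack is nonempty}
 \State Let $p$ be the top path and $v$ its last vertex.
 \If{some $u\in K$ has $\widehat\lambda_u\ge3\Gamma$}
  \State Delete $u$ and push the one-vertex path $(u)$.\label{line:global}
 \ElsIf{some $u\in N_G(v)\cap K$ has
   $\widehat\lambda_u\ge(1+\delta/2)\widehat W(pu)$}
  \State Delete $u$ and replace $p$ by $pu$.\label{line:extend}
 \Else
  \State Insert $v$ with the vector $\bs\in\mathcal S_v$ that minimizes
   $\widehat q(\bs)$.\label{line:insert}
  \State Remove $v$ from $p$, and pop $p$ if it is now empty.
 \EndIf
\EndWhile
\State \Return the current signing.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:matching}}
\begin{proof}
Take the weights from Lemma~\ref{lem:ramanujan} or Lemma~\ref{lem:matching}.
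Since $n$ is large, $\Gamma\le\log n$ and $\delta\ge1/n$, so every approximation
has error at most $\delta/100$. Steps~1--3 together form an induction on the
number of updates. If their conclusions hold so far, then
Proposition~\ref{prop:maintain} justifies the approximations used for the next
update.

\smallskip\noindent\emph{Step 1: every state is admissible.}
Each branch of the loop preserves the property that the paths on the stack
partition $V\setminus K$. In particular, $pu$ is a path whenever $u$ is an
active neighbor of $v$.

Deletions preserve admissibility by Lemma~\ref{lem:updates}. Suppose that
Line~\ref{line:insert} is reached. The preceding test has failed, so
$\lambda_u\le(1+3\delta/4)W(pu)$ for all $u\in N_G(v)\cap K$. By
Lemma~\ref{lem:signs} and~\eqref{eq:weights}, the chosen vector satisfies
\[
 q(\bs)\le\Bigl(1+\frac{3\delta}4\Bigr)\Bigl(1-\delta-\frac1{W(p)}\Bigr)
 +\frac\delta{50}\le1-\frac1{W(p)}-\frac\delta8.
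\]
Hence
\begin{equation}\label{eq:insertgain}
 1-q(\bs)\ge\frac{1+\delta/8}{W(p)}\ge\frac1\Gamma,
\end{equation}
and the new state is admissible.

\smallskip\noindent\emph{Step 2: the trace stays bounded.}
A deletion decreases $\tr\bR$. An insertion is made only when
$\lambda_u\le4\Gamma$ for all $u\in K$, and then
$\norm{\bR}\le\tr\bR\le4\Gamma n$. Since
$\norm{\bR\bs}^2/x^2\le\norm{\bR}\,q(\bs)\le\norm{\bR}$,
Lemma~\ref{lem:updates}(b) and~\eqref{eq:insertgain} give
\[
 \tr\bR'=\tr\bR+\frac{1+\norm{\bR\bs}^2/x^2}{1-q(\bs)}
 \le4\Gamma n+\Gamma(1+4\Gamma n)\le9\Gamma^2n\le\tau.
\]

\smallskip\noindent\emph{Step 3: the number of updates.}
Define
\[
 \Phi=D_K\prod_{p'}W(p')^{-1},
\]
where $p'$ runs over the nonempty initial segments of all paths on the stack.
Initially $\Phi\ge\Gamma^{-n}$, and $\Phi\le1$ at all times.
Line~\ref{line:global} multiplies $\Phi$ by $\lambda_u/W((u))\ge2$.
Line~\ref{line:extend} multiplies it by $\lambda_u/W(pu)\ge1+\delta/4$. An
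insertion multiplies it by $(1-q(\bs))W(p)$, which is at least $1+\delta/8$
by~\eqref{eq:insertgain}. The number of updates is therefore at most
\begin{equation}\label{eq:count}
 \frac{n\log\Gamma}{\log(1+\delta/8)}\le\frac{16n\log\Gamma}\delta<n^3.
\end{equation}

\smallskip\noindent\emph{Step 4: the spectral bounds.}
By~\eqref{eq:count} the algorithm stops. The stack is then empty, so $K=V$, and
admissibility gives $\norm{\bA_\sigma}<x$. For Theorem~\ref{thm:main}, apply
Lemma~\ref{lem:ramanujan} with a rational level of length $O(\log n)$ in the
interval $[(1-\delta_0/5)\rho,(1-\delta_0/10)\rho]$. For
Theorem~\ref{thm:matching}, use the level given by Lemma~\ref{lem:matching}.

\smallskip\noindent\emph{Step 5: the bit complexity.}
An iteration consists of a scan of the stored values, at most one weight query,
and one update. Its amortized cost is $\tO(mn^{1/5})$.
By~\eqref{eq:count}, there are $O(n^{5/3})$ iterations with the weights of
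Lemma~\ref{lem:ramanujan} and $\tO(n)$ with those of Lemma~\ref{lem:matching}.
The totals are $\tO(mn^{28/15})$ and $\tO(mn^{6/5})$, and the latter also covers
the construction in Lemma~\ref{lem:matching}.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:proofs}

\subsection{Update formulas and candidate signs}
\begin{proof}[Proof of Lemma~\ref{lem:updates}]
The matrix $\bQ_K$ is positive definite with unit diagonal, so Hadamard's
inequality gives $0<D_K\le1$. An insertion borders $\bQ_K$ with the restriction
of $-\bs/x$ to $K$ and a diagonal entry $1$. The Schur complement of $\bQ_K$ in
the bordered matrix is $1-q(\bs)$, and (b) follows from the block formulas for
the determinant and the inverse.

A deletion passes to a principal submatrix and so preserves admissibility. It
is undone by inserting $u$ with its former signs. Apply the same block formulas
to that insertion. They give $\lambda_u=1/(1-q)\ge1$ and show that the vector in
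(b) equals $\bR\be_u/\lambda_u$. This proves (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
By orthogonality of characters, the average of $\bs\bs^\T$ over $\mathcal S_v$
is the coordinate projection onto $N_G(v)$. The stated bound is thus the average
of $q(\bs)$. The products $\bs^\T\bz$ for $\bs\in\mathcal S_v$ form one
Walsh--Hadamard transform of length less than $2|N_G(v)|$.
\end{proof}

\subsection{Weights from collisions of walks}\label{sec:collisions}
Put
\[
 b=\Delta-1\ge2,\quad H=4\nu,\quad \eta=\frac1{1000\nu},\quad
 \theta=1-\eta,\quad \zeta=\theta+\theta^{-1}-2\le2\eta^2.
\]
An \emph{arc} is an ordered pair $e=(u,w)$ of adjacent vertices, and $w$ is its
\emph{head}. Its \emph{successors} are the arcs $(w,w')$ with $w'\ne u$; we
write $e\to f$ if $f$ is one of them. For $P\subseteq V$, consider the equations
\begin{equation}\label{eq:h}
 h^P(e)=
 \begin{cases}
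 0,&\text{if the head of $e$ is in $P$},\\
 \bigl(2+\zeta-b^{-1}\sum_{e\to f}h^P(f)\bigr)^{-1},&\text{otherwise}.
 \end{cases}
\end{equation}
Iterate them starting from zero. The iterates increase, and they never exceed
$\theta$, because $(2+\zeta-\theta)^{-1}=\theta$. Let $h^P$ be their limit. It
is nonincreasing in $P$, and $h^P(e)\ge1/3$ if the head of $e$ is outside $P$.

Give each arc exactly $b$ \emph{slots}: one for each successor, and the rest
empty. Put $z^P=1-h^P$ on arcs and $z^P=1$ on empty slots, and let
$\bar z^P(e)$ be the average of $z^P$ over the slots of $e$. For an arc whose
head is outside $P$, equation~\eqref{eq:h} reads
\begin{equation}\label{eq:z}
 h^P(e)=\frac1{1+\zeta+\bar z^P(e)},\qquad\text{whence}\qquad
 \frac{\bar z^P(e)}{1+\bar z^P(e)}\le z^P(e)\le\zeta+\bar z^P(e).
\end{equation}

In a tree, adding the head of $e$ to $P$ would leave $\bar z^P(e)$ unchanged.
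The next lemma shows that in a graph with $n$ vertices it causes a definite
increase, provided that the resulting value is small.

\begin{lemma}\label{lem:collision}
Let $e$ be an arc with head $v\notin P$, and put $P'=P\cup\{v\}$. If
$\bar z^{P'}(e)\le1/(12H)$, then
\[
 \bar z^{P'}(e)-\bar z^P(e)\ge\frac{\exp(-8)}{48\nu^2}.
\]
\end{lemma}

\begin{proof}
Write $h,z,\bar z$ for $h^{P'},z^{P'},\bar z^{P'}$. A \emph{walk} of length $t$
is a sequence of arcs $f_1,\ldots,f_t$ with $e\to f_1\to\cdots\to f_t$. Call it
a \emph{loop} if $f_t$ has head $v$ and all earlier heads lie outside $P'$.

The difference $d=h^P-h$ is nonnegative, and $d(f)\ge1/3$ if $f$ has head $v$.
If the head of $f$ is outside $P'$, then~\eqref{eq:h} gives
\[
 d(f)=\frac{h^P(f)h(f)}b\sum_{f\to f'}d(f')
 \ge\frac{h(f)^2}b\sum_{f\to f'}d(f').
\]
Substituting this inequality repeatedly, we obtain
\begin{equation}\label{eq:loops}
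 \bar z(e)-\bar z^P(e)=\frac1b\sum_{e\to f}d(f)
 \ge\frac13\sum_{\text{loops }(f_1,\ldots,f_k)}b^{-k}\prod_{i<k}h(f_i)^2.
\end{equation}
We shall find many loops for which the product is bounded below.

\smallskip\noindent\emph{Quiet walks.}
Call an arc $f$ \emph{quiet} if its head is outside $P'$ and $\bar z(f)\le1/H$,
and call a walk quiet if all its arcs are. By~\eqref{eq:z}, a quiet arc has
$z(f)\ge\bar z(f)/(1+1/H)$. Every other arc, and every empty slot, has
$z\ge1/(H+1)$. Let $b^t\pi_t$ be the number of quiet walks of length $t$, and
let $b^ta_t$ be the sum of $\bar z(f_t)$ over these walks. Put $\pi_0=1$ and
$a_0=\bar z(e)$. Expanding each $\bar z$ as an average over slots gives
\[
 a_t\ge\frac{a_{t+1}}{1+1/H}+\frac{\pi_t-\pi_{t+1}}{H+1}.
\]
The sequence $\pi_t$ is nonincreasing and $(1+1/H)^H<3$. Hence, for $t\le H$,
\begin{equation}\label{eq:survive}
 1-\pi_t\le3(H+1)a_0\le\tfrac12.
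\end{equation}

\smallskip\noindent\emph{Collisions.}
A \emph{collision} of length $t$ is an ordered pair of quiet walks of length $t$
whose last arcs are different but have the same head. Let $b^{2t}\kappa_t$ be
the number of these collisions. By~\eqref{eq:survive} and the Cauchy--Schwarz
inequality, for $t\le H$ at least $b^{2t}/(4n)$ ordered pairs of quiet walks of
length $t$ end at a common vertex. At most $b^t$ of them consist of two equal
walks. In any other pair, removing the longest common final segment, of length
$j<t$ say, leaves a collision of length $t-j$. Each such collision arises from
at most $b^j$ pairs. Therefore
\[
 \frac1{4n}\le b^{-t}+\sum_{j=0}^{t-1}b^{-j}\kappa_{t-j}.
\]
For $t>\nu$ we have $b^{-t}\le1/(8n)$, since $n$ is large. Summing over
$\nu<t\le2\nu$ and using $\sum_jb^{-j}\le2$, we find
\begin{equation}\label{eq:birthday}
 \sum_{t\le H/2}\kappa_t\ge\frac\nu{16n}\ge\frac1{16\nu^2}.
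\end{equation}

\smallskip\noindent\emph{From collisions to loops.}
Take a collision $((\alpha_1,\ldots,\alpha_t),(\beta_1,\ldots,\beta_t))$ with
$t\le H/2$, and let $r_i$ be the reverse of $\beta_i$. Because
$\alpha_t\ne\beta_t$, the sequence
$(\alpha_1,\ldots,\alpha_t,r_t,\ldots,r_1)$ is a loop of length $2t$. Distinct
collisions give distinct loops.

By~\eqref{eq:z}, $h(f)\ge\exp(-\zeta-\bar z(f))$ for every arc of this loop
except the last. Since $\zeta\le1/H$, the sum of $\zeta+\bar z(\alpha_i)$ over
$i\le t$ is at most $1$. For the returning arcs, put $y_1=1$ and
$y_i=\zeta+\bar z(r_i)$ for $2\le i\le t$, so that $z(r_i)\le y_i$ for all $i$.
Apart from $r_{i-1}$, every slot of $r_i$ is also a slot of the quiet arc
$\beta_{i-1}$, which has the same head. Consequently
\[
 y_i\le\zeta+\frac{z(r_{i-1})}b+\bar z(\beta_{i-1})
 \le\frac{y_{i-1}}2+\frac2H,
\]
and summation gives $\sum_{i=2}^ty_i\le1+4t/H\le3$. The product
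in~\eqref{eq:loops} is thus at least $\exp(-8)$ for each of these loops. The
lemma now follows from~\eqref{eq:loops} and~\eqref{eq:birthday}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ramanujan}]
\emph{The weights.}
Set $W(p)=8$ if $p$ has one vertex. Otherwise let $e$ be the last arc of $p$,
let $v$ be its head, let $P$ be the set of the other vertices of $p$, and set
\[
 W(p)=1+h^P(e)\in[1,2].
\]
We first verify~\eqref{eq:weights} with $\rho$ and $\delta_0$ in place of $x$
and $\delta$. For a one-vertex path, the left side is at most
$1/8+2\Delta/(4b)\le7/8$.

For a longer path, put $P'=P\cup\{v\}$, $Y=\zeta+\bar z^P(e)\in[0,2]$, and
$J=\bar z^{P'}(e)-\bar z^P(e)\in[0,1]$. By~\eqref{eq:z} and $\rho^2=4b$,
\[
 \frac1{W(p)}=\frac{1+Y}{2+Y}\le\frac12+\frac Y4-\frac{Y^2}{16},
 \qquad
 \frac1{\rho^2}\sum_{pu}W(pu)\le\frac12-\frac{\bar z^{P'}(e)}4.
\]
The left side of~\eqref{eq:weights} is therefore at most
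$1+\zeta/4-(J/4+Y^2/16)$. If $\bar z^{P'}(e)\le1/(12H)$, then
Lemma~\ref{lem:collision} gives $J/4\ge\exp(-8)/(192\nu^2)>3\delta_0/2$.
Otherwise $J+Y>1/(48\nu)$, and
\[
 \frac J4+\frac{Y^2}{16}\ge\frac{(J+Y)^2}{32}>\frac{3\delta_0}2.
\]
Since $\zeta/4\le\delta_0/2$, the slack at level $\rho$ is at least $\delta_0$.
If $x\ge(1-\delta_0/5)\rho$, then $x^{-2}\le(1+\delta_0/2)\rho^{-2}$, and the
same weights have slack $\delta_0/2$ at level $x$.

\smallskip\noindent\emph{A convex formulation.}
Now let $P$ be the whole vertex set of a queried path $p$. For $w\notin P$ put
\[
 g_w^*=\Bigl(2+\zeta-b^{-1}\sum_{u\in N_G(w)}h^P(w,u)\Bigr)^{-1}.
\]
Then $W(pw)=1+g_w^*$ for every extension $pw$, because $h^P$ vanishes on the
arc leading back to $p$. It suffices to approximate the vector $\bg^*$. It lies
in the box $\mathcal B$ defined by $1/3\le g_w\le\theta/(1-\theta^2/b)$, and the
upper endpoint is at most $2$.

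Let $\chi(t)\ge0$ be defined by $\chi+\chi^2=t$. For an edge $\{u,w\}$ of $G-P$,
write $\omega=h^P(u,w)h^P(w,u)/b$. By~\eqref{eq:h},
$g_w^*=h^P(u,w)/(1-\omega)$, and hence
$\chi(g_u^*g_w^*/b)=\omega/(1-\omega)=g_w^*h^P(w,u)/b$. This gives Aomoto's
equations
\[
 (2+\zeta)g_w^*=1+\sum_{u\in N_G(w)\setminus P}\chi(g_u^*g_w^*/b).
\]
They say that $\bg^*$ is a critical point of
\[
 F(\bg)=\sum_{w\notin P}\bigl((2+\zeta)g_w-\log g_w\bigr)
 -\sum_{\{u,w\}\in E(G-P)}\int_0^{g_ug_w/b}\frac{\chi(t)}t\,dt.
\]
Put $\chi_{uw}=\chi(g_ug_w/b)$ for edges $\{u,w\}$ of $G-P$. Using
$\chi'=1/(1+2\chi)$, we find that the nonzero second derivatives are given by
\[
 g_w^2\,\partial_w^2F=1+\sum_u\frac{\chi_{uw}^2}{1+2\chi_{uw}},\qquad
 g_ug_w\,\partial_u\partial_wF=-\frac{\chi_{uw}(1+\chi_{uw})}{1+2\chi_{uw}}.
\]
On $\mathcal B$ we have $\chi_{uw}\le\theta^2/(b-\theta^2)$. In each row of this
scaled Hessian, the diagonal entry therefore exceeds the sum of the absolute
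values of the other entries by
\[
 1-\sum_u\frac{\chi_{uw}}{1+2\chi_{uw}}
 \ge1-\frac{(b+1)\theta^2}{b+\theta^2}
 =\frac{b(1-\theta^2)}{b+\theta^2}\ge\frac{2\eta}3.
\]
The absolute row sums are $1+\sum_u\chi_{uw}\le4$. Gershgorin's theorem and
$1/3\le g_w\le2$ now give
\begin{equation}\label{eq:hessian}
 (\eta/6)\,\bI\preceq\nabla^2F\preceq36\,\bI\qquad\text{on }\mathcal B.
\end{equation}

\smallskip\noindent\emph{Minimization.}
We use a standard variant of Nesterov's method, and include its analysis to
account for rounding. Let $t_k=k(k+1)/2$. Starting from
$\bx_0=\bu_0\in\mathcal B$, put
\begin{gather*}
 \by_k=\frac{t_k\bx_k+(k+1)\bu_k}{t_{k+1}},\qquad
 \bu_{k+1}=\Pi_{\mathcal B}\Bigl(\bu_k-\frac{k+1}{72}\mathbf f_k\Bigr),\\
 \bx_{k+1}=\frac{t_k\bx_k+(k+1)\bu_{k+1}}{t_{k+1}}.
\end{gather*}
Here $\Pi_{\mathcal B}$ clips each coordinate to the box, and $\mathbf f_k$
approximates $\nabla F(\by_k)$ to within $n^{-40}$ in each coordinate. Let
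$\Lambda_k\le F$ be the tangent affine function at $\by_k$. The upper bound
in~\eqref{eq:hessian} and $(k+1)^2\le2t_{k+1}$ give
\[
 t_{k+1}F(\bx_{k+1})\le t_kF(\bx_k)+(k+1)\Lambda_k(\bu_{k+1})
 +36\norm{\bu_{k+1}-\bu_k}^2.
\]
Since $\bu_{k+1}$ minimizes
$(k+1)\mathbf f_k^\T\bu+36\norm{\bu-\bu_k}^2$ over $\mathcal B$, the last two
terms add up to at most
\[
 (k+1)\bigl(F(\bg^*)+n^{-38}\bigr)
 +36\norm{\bu_k-\bg^*}^2-36\norm{\bu_{k+1}-\bg^*}^2.
\]
Summing over $k$ and using the lower bound in~\eqref{eq:hessian}, we obtain
\[
 \frac\eta{12}\norm{\bx_k-\bg^*}^2\le F(\bx_k)-F(\bg^*)
 \le\frac{72}{k^2}\norm{\bx_0-\bg^*}^2+n^{-38}.
\]
Thus $\lceil60\eta^{-1/2}\rceil=O(n^{1/6})$ iterations halve the distance to
$\bg^*$, up to an additive error $n^{-18}$. After $O(\log n)$ restarts the
distance is below $n^{-10}$.

Choose a grid of spacing $n^{-O(1)}$, finer than $n^{-50}$, that contains the
corners of $\mathcal B$. Take the vectors $\mathbf f_k/72$ and the starting
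point of each restart on this grid. Then $\bu_k$ and $t_k\bx_k$ lie on the grid
too, so all iterates have $O(\log n)$ bits per coordinate. A gradient requires
$O(m)$ arithmetic operations and square roots to that precision. A query
therefore costs $\tO(mn^{1/6})$.
\end{proof}

\subsection{Weights with bounded memory}
\begin{proof}[Proof of Lemma~\ref{lem:matching}]
We use three standard facts about the matching polynomial $M_X$ of a graph
$X$~\cite{HL72,God93}. First,
$M_X(y)=yM_{X-v}(y)-\sum_{u\in N_X(v)}M_{X-v-u}(y)$. Second,
$M_X'=\sum_vM_{X-v}$. Third, the roots of $M_X$ are real and are interlaced by
those of $M_{X-v}$.

Write $\mu=\mu(G)$. For $y>\mu$ and $v\notin P$, put
$\gamma_v^P=M_{G-P-v}(y)/M_{G-P}(y)>0$. The first and third facts give
\begin{equation}\label{eq:gamma}
 \frac1{\gamma_v^P}=y-\sum_{u\in N_G(v)\setminus P}\gamma_u^{P\cup\{v\}}
 \ge y-\mu.
\end{equation}
Induction on $|V\setminus P|$ shows that $\gamma_v^P$ is nonincreasing in $P$.
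Also $\gamma_v^P\ge1/y$, so~\eqref{eq:gamma} implies $\mu\ge\sqrt d$, where $d$
is the maximum degree of $G$. Finally, for $u\notin P$ the second and third
facts give
\begin{equation}\label{eq:influence}
 \sum_{w\notin P\cup\{u\}}\bigl(\gamma_w^P-\gamma_w^{P\cup\{u\}}\bigr)
 \le\frac{M'_{G-P}(y)}{M_{G-P}(y)}-\frac{M'_{G-P-u}(y)}{M_{G-P-u}(y)}
 \le\frac1{y-\mu}.
\end{equation}

\smallskip\noindent\emph{A finite recursion.}
Let $T=\lfloor\log n/(4\log\log n)\rfloor$ and $\varepsilon=1/T$. Put $r=T$ if
$d\le\log^2n$, and $r=2$ otherwise. Let $[p]$ consist of the last $r$ vertices
of $p$, or of all of them if $p$ is shorter. For paths $p$ with at most $r$
vertices, define
\[
 c_0(p)=0,\qquad
 c_t(p)=\Bigl(y-\sum_{pu}c_{t-1}([pu])\Bigr)^{-1}\quad(1\le t\le T),
\]
rounding each value down to a multiple of $n^{-10}$. Call $y$
\emph{acceptable} if all the denominators are at least $\varepsilon y$. If
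$d\le\log^2n$, then $d^r\le\sqrt n$ and the test takes $\tO(n^{3/2})$ bit
operations. Otherwise it takes $\tO(m)$, since each sum is a total at a vertex
with at most one term removed.

We claim that every $y\ge(1+4\varepsilon)\mu$ is acceptable. Suppose first that
$d\le\log^2n$. Let $p$ end at $v$, and let $P$ consist of the $j$ vertices
immediately before $v$ on $p$. Induction on $t$, using~\eqref{eq:gamma}, shows
that whenever $j+t\le r$ the denominator of $c_t(p)$ is at least
$1/\gamma_v^P$, so that $c_t(p)\le\gamma_v^P$. Taking $j=0$, we see that all
denominators are at least $y-\mu\ge\varepsilon y$.

If $d>\log^2n$, then $\varepsilon\mu\ge2$. Evaluate the ratios $\gamma$ at
$y-1\ge\mu+1$. We show by induction that $c_t((u,v))\le\gamma_v^{\{u\}}$.
By~\eqref{eq:influence}, the denominator of $c_t((u,v))$ is at least
\[
 y-\sum_{w\in N_G(v)\setminus\{u\}}\gamma_w^{\{v\}}
 \ge y-1-\sum_{w\in N_G(v)\setminus\{u\}}\gamma_w^{\{u,v\}}
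 =\frac1{\gamma_v^{\{u\}}}.
\]
Likewise the denominator of $c_t((v))$ is at least $1/\gamma_v^\varnothing$. All
denominators are thus at least $y-1-\mu\ge\varepsilon y$, which proves the
claim.

\smallskip\noindent\emph{Averaging.}
Test $y=(1+\varepsilon)^i$ for $i=0,1,\ldots$, and keep the first acceptable
value. It satisfies $y\le(1+O(\varepsilon))\mu$ and is found after $O(\log^2n)$
tests. Allowing for rounding, we have
$1/c_t(p)+\sum_{pu}c_{t-1}([pu])\le(1+\varepsilon)y$. Let $\bar c$ be the
average of $c_1,\ldots,c_{T-1}$. Convexity of the reciprocal, together with
$\sum_{pu}c_{T-1}([pu])\le y$, gives
\[
 \frac1{\bar c(p)}+\sum_{pu}\bar c([pu])
 \le(1+\varepsilon)y+\frac y{T-1}\le(1+3\varepsilon)y.
\]
Set $x=(1+5\varepsilon)y$ and $W(p)=x\bar c([p])$ for every path $p$. Any vertex
that extends $p$ also extends $[p]$, so the left side of~\eqref{eq:weights} is
at most $(1+3\varepsilon)/(1+5\varepsilon)\le1-\varepsilon$. Moreover
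$1\le W(p)\le2T\le\log n$. Queries are answered from the table of $\bar c$.
\end{proof}

\subsection{Maintaining the resolvent}
\begin{proof}[Proof of Proposition~\ref{prop:maintain}]
Put $L=\lceil n^{2/5}\rceil$ and $\ell=\lceil\log_2n\rceil$. We keep a set
$S\subseteq V$ such that
\begin{equation}\label{eq:S}
 |S|=\tO(n^{3/5}),\qquad \norm{\bQ_{K\setminus S}^{-1}}\le2L.
\end{equation}
We store the following numbers, each to within $n^{-10}$: the entries of $\bR$
on $S\times S$, the diagonal entries of $\bR,\bR^2,\ldots,\bR^{\ell+1}$, and the
values $q(\bs)$ for $\bs\in\bigcup_v\mathcal S_v$. Initially $S=\varnothing$ and
all these numbers are zero.

\smallskip\noindent\emph{Applying $\bR$ to a vector.}
Let $B=K\setminus S$ and $\bN=\bQ_B^{-1}$. By~\eqref{eq:S} and spectral
symmetry, $\norm{\bA_B/x}\le1-1/(2L)$. Put $t=1-1/(2\lceil\sqrt L\,\rceil)$ and
$\mathbf Y=(1+t^2)\bA_B/(2tx)$. Then $\norm{\mathbf Y}\le1$, and the generating
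function of the Chebyshev polynomials of the second kind gives
\[
 \bN=(1+t^2)(\bI-2t\mathbf Y+t^2\bI)^{-1}
 =(1+t^2)\sum_{k\ge0}t^kU_k(\mathbf Y).
\]
Since $\norm{U_k(\mathbf Y)}\le k+1$, the first $O(\sqrt L\log n)$ terms give
any fixed inverse-polynomial accuracy. We evaluate them by the recurrence
$U_{k+1}=2\mathbf YU_k-U_{k-1}$. A rounding error is multiplied by
$U_j(\mathbf Y)$ after $j$ further steps, so errors grow only polynomially.
Applying $\bN$ therefore costs $\tO(m\sqrt L)$.

Extend all matrices by zeros to $V\times V$, and let $\bR^S$ retain only the
entries of $\bR$ on $S\times S$. The block inverse formula is
\[
 \bR=\bN+(\bI-\bN\bQ_K)\,\bR^S\,(\bI-\bQ_K\bN).
\]
The outer factors have norm at most $1+4L\le n$, and the stored copy of $\bR^S$
has error at most $n^{-9}$ in norm. For $\by$ supported on $K$, this formula
thus gives $\bR\by$ with error at most $\norm{\by}/4$. As $\norm{\bQ_K}\le2$,
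the residual has norm at most $\norm{\by}/2$. Repeating the procedure on the
residual $O(\log^2n)$ times gives relative accuracy $n^{-C\log n}$, for any
fixed $C$. We call this a \emph{solve}. Its accuracy is not limited by the
errors in the stored numbers, and its cost is
\[
 \tO(m\sqrt L+|S|^2)=\tO(mn^{1/5}).
\]

\smallskip\noindent\emph{Performing an update.}
By Lemma~\ref{lem:updates}, an update has the form $\bR'=\bR+\xi\bz\bz^\T$, and
one solve determines $\bz$ and $\xi$. Here $|\xi|\le\tau$, since
$\xi=-1/\lambda_u$ for a deletion and $\xi=\bR'_{vv}$ for an insertion. Before
inserting a vertex $v\notin S$, add it to $S$; its row in $\bR$ is zero. With
this rule, updates can only remove vertices from $K\setminus S$ and change no
sign inside it. The norm bound in~\eqref{eq:S} is therefore preserved.

The entries on $S\times S$ are updated directly. Each $q(\bs)$ changes by
$\xi(\bs^\T\bz)^2/x^2$, and Lemma~\ref{lem:signs} gives all these increments.
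For the diagonal entries we use
\[
 (\bR')^j-\bR^j=\xi\sum_{i=0}^{j-1}
 \bigl((\bR')^i\bz\bigr)\bigl(\bR^{j-1-i}\bz\bigr)^\T.
\]
The vectors on the right take $O(\ell)$ solves in the old state, because
$\bR'\by=\bR\by+\xi(\bz^\T\by)\bz$. An update thus costs $\tO(mn^{1/5})$.

All quantities in these formulas have size $n^{O(\log n)}$. With $O(\log^2n)$
bits and a large enough $C$, every increment is computed to within $n^{-20}$.
The increments come from fresh solves, so their errors merely add up. A stored
number receives $O(n^3)$ increments, counting those in the copies made below,
and its error stays under $n^{-10}$.

\smallskip\noindent\emph{Rebuilding $S$.}
An update adds at most one vertex to $S$. After every $\lceil n^{3/5}\rceil$
updates we choose $S$ afresh, by performing deletions on a copy of the data
structure. These deletions preserve admissibility, the trace bound
and~\eqref{eq:S}. In the next two paragraphs, $\bR$ refers to the copy.

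Deleting $w$ gives $0\preceq\bR'\preceq\bR$. If $\by$ is a unit eigenvector of
$\bR'$ with eigenvalue $a$, then Jensen's inequality gives
$\by^\T\bR^{\ell-1}\by\ge(\by^\T\bR\by)^{\ell-1}\ge a^{\ell-1}$. Hence
\begin{equation}\label{eq:drop}
 \tr\bigl((\bR')^\ell\bigr)\le\tr(\bR^{\ell-1}\bR')
 =\tr\bR^\ell-\frac{(\bR^{\ell+1})_{ww}}{\bR_{ww}}.
\end{equation}

While the stored value of $\tr\bR^{\ell+1}$ exceeds $L^{\ell+1}+1$, delete the
active vertex $w$ with the largest stored ratio
$(\bR^{\ell+1})_{ww}/\bR_{ww}$. Both entries are at least $1$, so the true ratio
at $w$ is at least half the true maximum, and hence at least
$\tr\bR^{\ell+1}/(2\tau)$. Since $\tr\bR^{\ell+1}>L^{\ell+1}$, H\"older's
inequality gives
\[
 \tr\bR^\ell\le n^{1/(\ell+1)}\bigl(\tr\bR^{\ell+1}\bigr)^{\ell/(\ell+1)}
 \le\frac2L\tr\bR^{\ell+1}.
\]
By~\eqref{eq:drop}, each deletion multiplies $\tr\bR^\ell$ by at most
$1-L/(4\tau)$. This trace starts at no more than $\tau^\ell$ and is at least $1$
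while any vertex is active. The process therefore stops after
$O((\tau/L)\ell\log\tau)=\tO(n^{3/5})$ deletions, and at that point
$\norm{\bR}\le2L$.

The set of deleted vertices thus satisfies~\eqref{eq:S} for the actual state,
and we take it as the new $S$. The entries of the actual $\bR$ on the new
$S\times S$ take $|S|$ solves with the old structure. A rebuild costs
$\tO(n^{3/5})\cdot\tO(mn^{1/5})$ in all, which is $\tO(mn^{1/5})$ per update.
\end{proof}

\section{Conclusion}\label{sec:conc}
A Ramanujan signing of any bipartite graph can be found deterministically with
$O(n^{5/3})$ vertex updates of amortized cost $\tO(mn^{1/5})$ each. For bounded
degree the total is subcubic.

The bound~\eqref{eq:count} on the number of updates cannot be improved in
general by finding weights with more slack. Suppose that $W$ has level $x$ and
slack $\delta$, and let $\bA$ be the adjacency matrix of the tree of paths
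starting at a vertex of $G$. Eliminate the vertices of $(1-\delta)x\bI-\bA$ from
the leaves inward. By~\eqref{eq:weights} and induction, the pivot at $p$ is at
least $x/W(p)>0$. Every root of the matching polynomial is an eigenvalue of such
a tree~\cite[Chapter~6]{God93}, so $\mu(G)<(1-\delta)x$. For
$K_{\Delta,\Delta}$, the number $\mu(G)^2$ is the largest zero of the Laguerre
polynomial of degree $\Delta$, which is
$4\Delta-\Theta(\Delta^{1/3})$~\cite[Section~6.32]{Sze75}. On these graphs,
every weight system of level at most $\rho$ therefore has slack $O(n^{-2/3})$.

This is a limit of the analysis, not a lower bound for the problem. We do not
know whether a Ramanujan signing can be found in $\tO(m)$ time, or even in
$\tO(mn)$ time. Nor do we know whether the factor $1+o(1)$ in
Theorem~\ref{thm:matching} can be removed in polynomial time.

\end{document}
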